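\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{ques}{Question}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Graph properties with sparse witnesses require\\ quadratically many random queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yao--Karp conjecture states that a randomised algorithm must query $\Omega(n^2)$ pairs of vertices to decide any nontrivial monotone property of $n$-vertex graphs. The best general lower bound, due to Sun and Wang, is $\Omega(n^{3/2})$.

We prove the conjecture for every property whose minimal graphs have $O(n)$ edges, that is, for containing a member of an arbitrary family of sparse graphs. More generally, if the minimal graphs have at most $kn$ edges, then $\Omega(n^2/k^3)$ queries are needed, even with two-sided error. The same holds if the maximal graphs without the property have at most $kn$ non-edges.
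\end{abstract}

\section{Introduction}

Let $\cP$ be a family of graphs on $n$ vertices which is closed under isomorphism and under adding edges, and which contains some graphs but not all. We call $\cP$ a \emph{nontrivial monotone property}. An algorithm learns about an unknown graph $G$ by querying pairs of vertices for adjacency. How many queries does it need to decide whether $G\in\cP$?

For deterministic algorithms the answer is $\Theta(n^2)$, by a theorem of Rivest and Vuillemin \cite{RV}. Let $R(\cP)$ be the least worst-case number of queries of a randomised algorithm which errs with probability at most $1/3$ on each input. The Yao--Karp conjecture \cite{Y77,SaW}, also called the randomised Aanderaa--Karp--Rosenberg conjecture, asserts that $R(\cP)=\Omega(n^2)$. It was first posed for the expected cost of zero-error algorithms. Lower bounds on $R$ apply to that model too, up to a constant factor.

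Yao \cite{Y91} proved the first superlinear bound. It was raised to $\Omega(n^{5/4})$ by King \cite{K}, to $\Omega(n^{4/3})$ by Hajnal \cite{H} and, for zero error, to $\Omega(n^{4/3}\log^{1/3}n)$ by Chakrabarti and Khot \cite{CK}. Very recently Sun and Wang \cite{SW} reached $\Omega(n^{3/2})$. Quadratic bounds are known for various particular properties \cite{Y77,G}. There are also zero-error bounds in terms of the threshold probability $p\le 1/2$ of $\cP$, namely $\Omega(\min\{n/p,n^2/\log n\})$ by Friedgut, Kahn and Wigderson \cite{FKW} and $\Omega(n^{4/3}/p^{1/3})$ by O'Donnell, Saks, Schramm and Servedio \cite{OSSS}.

Many familiar properties have sparse witnesses, in the sense that their minimal graphs have $O(n)$ edges. Examples include connectivity, Hamiltonicity, non-planarity, having an $F$-factor for a fixed $F$, having a dominating set of a given size, and containing a given spanning graph of bounded degree. The general property of this kind is that of containing a member of $\mathcal H$, where $\mathcal H$ is any family of graphs with $O(n)$ edges. The graphs in $\mathcal H$ may have large degrees and dense subgraphs, and the threshold may be far above $1/n$. Our main result settles the conjecture for all these properties.

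Let $C_1(\cP)$ be the largest number of edges of a minimal graph in $\cP$, and let $C_0(\cP)$ be the largest number of non-edges of a maximal graph outside $\cP$. These are the two certificate complexities of $\cP$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all positive integers $k,n$, every nontrivial monotone property $\cP$ of $n$-vertex graphs with $\min\{C_0(\cP),C_1(\cP)\}\le kn$ satisfies
\[R(\cP)\ge \frac{cn^2}{k^3}.\]
\end{theorem}

For bounded $k$ this is best possible up to the constant. It gives $n^{2-o(1)}$ when $k=n^{o(1)}$, and it exceeds the bound of Sun and Wang whenever $k=o(n^{1/6})$. For larger $k$ we do not improve on their bound, and the full conjecture remains open.

After a reduction to bipartite graphs, which we view as $0/1$ matrices, the proof rests on a structural statement. If a property with sparse witnesses can be decided cheaply, then a large all-ones block can always be split into two nearly separate blocks without losing the property.

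\begin{theorem}\label{thm:split}
There is an absolute constant $\varepsilon>0$ for which the following is true. Let $k$ and $N\ge k^3/\varepsilon$ be positive integers, and let $\cQ$ be a monotone property of $N\times N$ matrices with $C_1(\cQ)\le kN$ and $R(\cQ)\le\varepsilon N^2/k^3$. Suppose that $\cQ$ contains the matrix with $\lceil N/2\rceil$ full rows and no other ones. Then $\cQ$ contains every block matrix
\[\begin{pmatrix}\mathbf 1&\mathbf 0&\mathbf 1\\ \mathbf 0&\mathbf 1&\mathbf 1\\ \mathbf 0&\mathbf 0&\mathbf 0\end{pmatrix}\]
whose third class of columns has size $200k$ and whose other five classes of rows and columns have size at least $N/100$.
\end{theorem}

To deduce Theorem \ref{thm:main} we split off blocks until a constant fraction of the vertices is used, and shrink them as far as the property allows. Each remaining block then has an indispensable vertex of small degree. A random relabelling hides all these vertices, and the algorithm must pay separately for finding each of them.

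The plan of detaching blocks of minimal size, and of counting their edges in a single witness, comes from Sun and Wang \cite{SW}. In their argument each block is detached either for the property or for its dual, and the blocks are not shrunk below size $\sqrt n$. The new ingredients here are Theorem \ref{thm:split}, which removes the need to pass to the dual, and the hiding argument, which works for blocks of all sizes. We also use a degree lemma of Yao \cite{Y91} and a reduction of Gr\"oger \cite{G}, and we prove the versions we need.

Section \ref{sec:aux} collects these tools. Section \ref{sec:main} derives Theorem \ref{thm:main} from Theorem \ref{thm:split}, which is proved in Section \ref{sec:split}. Section \ref{sec:remarks} discusses what remains open.

\medskip
\noindent\textbf{Notation.}
We identify a family of $0/1$ vectors with its indicator function. For an increasing family, a \emph{minterm} is a minimal member and a \emph{maxterm} is the set of zeros of a maximal non-member. Thus every member has a one in every maxterm. We write $C_1$ and $C_0$ for the largest sizes of a minterm and a maxterm, and $C=\max\{C_0,C_1\}$. Fixing some coordinates does not increase $R$, $C_0$ or $C_1$. The \emph{dual} of a graph property $\cP$ is $\{G:\overline G\notin\cP\}$. Duality preserves $R$ and exchanges $C_0$ and $C_1$.

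All matrices have entries in $\{0,1\}$ and are compared entrywise. A \emph{monotone property of matrices} is an increasing family closed under permutations of rows and of columns. A \emph{line} is a row or a column. It is \emph{full} if it consists of ones. The \emph{multiplicity} of a row is the number of rows equal to it, and likewise for columns.

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{Query lower bounds}

All our lower bounds on $R$ come from the following elementary lemma.

\begin{lemma}\label{lem:hide}
Let $f$ be a Boolean function, $x$ an input, and $E_1,\dots,E_T$ disjoint sets of coordinates. Let $H_i\subseteq E_i$ be jointly distributed random sets, and obtain $y$ from $x$ by flipping all coordinates in $H_1\cup\dots\cup H_T$. Suppose that for every $i$:
\begin{enumerate}
\item[(a)] flipping $H_i$ in $y$ always changes the value of $f$;
\item[(b)] given the sets $H_j$ with $j\ne i$, each coordinate lies in $H_i$ with probability at most $\rho_i$.
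\end{enumerate}
Then $R(f)\ge\frac1{36}\sum_i 1/\rho_i$.
\end{lemma}

\begin{proof}
Let $y_i$ be $y$ with $H_i$ flipped. It is determined by the sets $H_j$ with $j\neq i$. Run an optimal algorithm on $y$ and $y_i$ with the same coins. The runs coincide until a coordinate of $H_i$ is queried, so by (a) such a query is made with probability at least $1/3$. By (b), the first $\lfloor1/(6\rho_i)\rfloor$ queries to $E_i$ on input $y_i$ meet $H_i$ with probability at most $1/6$. Hence, with probability at least $1/6$, the run on $y$ makes more than $1/(6\rho_i)$ queries to $E_i$. Take expectations and sum over $i$.
\end{proof}

Letting the $H_i$ be the single coordinates of a minterm or maxterm, with $\rho_i=1$, gives a standard inequality for increasing $f$ (see \cite{N}):
\begin{equation}\label{eq:CR}
C(f)\le 36R(f).
\end{equation}
The next lemma and its proof are essentially due to Yao \cite{Y91}.

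\begin{lemma}\label{lem:yao}
Let $k$ and $N\ge10^5k$ be positive integers. Let $\cQ$ be a nonempty increasing family of matrices with $\lceil N/2\rceil$ rows, closed under row permutations. If $C_1(\cQ)\le kN$ and $R(\cQ)\le N^2/(10^6k)$, then $\cQ$ has a minterm with at most $N/100$ ones in every row.
\end{lemma}

\begin{proof}
Choose $M\in\cQ$ to minimise first the largest number $\Delta$ of ones in a row, then the number of rows with $\Delta$ ones, and then the total number of ones. It is a minterm. Suppose that $\Delta>N/100$. We regard rows as sets of columns. Let row $0$ be a set $S$ of size $\Delta$. There are $g\ge N/4$ rows of size at most $4k$, say rows $1,\dots,g$. Call them $S_1,\dots,S_g$ and put $S_{g+1}=\emptyset$.

Obtain $x$ from $M$ by replacing row $0$ with $S_1$, and row $i$ with $S\cup S_i\cup S_{i+1}$ for $1\le i\le g$. The set $S\setminus(S_i\cup S_{i+1})$ contains
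\[w=\left\lfloor\frac{\Delta-8k}{8k+1}\right\rfloor\ge\frac{N}{1000k}\]
disjoint sets of size $8k+1$. Independently for each $i$, choose one of them uniformly and delete it from row $i$. The resulting matrix $y$ has fewer than $\Delta$ ones in each of the rows $0,\dots,g$, so $y\notin\cQ$ by the choice of $M$. If the deletion in row $i$ is undone, then row $i$ contains $S$, row $j$ contains $S_{j+1}$ for $j<i$, and row $j$ contains $S_j$ for $i<j\le g$. This matrix lies above a row permutation of $M$, so it is in $\cQ$. Lemma \ref{lem:hide} gives $R(\cQ)\ge gw/36>N^2/(10^6k)$, a contradiction.
\end{proof}

\subsection{Changing one line}

When certificates are small, a line with few ones can be relocated inside a matrix with many equal lines. Arguments of this kind appear in \cite{G} and \cite{SW}. In this subsection $\cQ$ is a monotone property of matrices.

\begin{lemma}\label{lem:exchange}
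Let $G\notin\cQ$ and $M\in\cQ$, with $M\le G$ outside row $i$. Suppose that row $i$ has multiplicity at least $a$ in $G$. Then there is a maximal set $K$ of equal columns of $G$ such that row $i$ of $G$ vanishes on $K$ and row $i$ of $M$ has more than $\max\{0,|K|-C_0/a\}$ ones in $K$.
\end{lemma}

\begin{proof}
Take a maxterm $Z$ among the zeros of $G$. By permuting equal rows of $G$, we may assume that $Z$ has at most $C_0/a$ entries in row $i$. Suppose the conclusion fails. Then, in every maximal set $K$ of equal columns on which row $i$ of $G$ vanishes, we can permute the columns of $M$ so that its ones in row $i$ avoid $Z$. All other ones of the permuted matrix are ones of $G$. We have found a member of $\cQ$ which vanishes on $Z$, and this is impossible.
\end{proof}

\begin{corollary}\label{cor:move}
Let $G\notin\cQ$ and $G'\in\cQ$ differ in just one row, whose multiplicity is at least $a$ in $G$ and at least $a'$ in $G'$. Then some column in which $G$ and $G'$ differ has multiplicity less than $C_0/a+C_1/a'$ in $G$. The same holds with rows and columns interchanged.
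\end{corollary}

\begin{proof}
Take a minterm $M\le G'$. By permuting equal rows of $G'$, we may assume that $M$ has at most $C_1/a'$ ones in the row in question. Now apply Lemma \ref{lem:exchange}.
\end{proof}

\subsection{Isolated and dominating vertices}

The following is Gr\"oger's reduction \cite{G}, with $C_0$ and $C_1$ kept separate.

\begin{lemma}\label{lem:groger}
Let $\cP$ be a nontrivial monotone property of graphs on $n\ge1000$ vertices, with $C\le n^2/1000$ and $C_0C_1\le n^3/1000$. Then no graph with at least $n/8$ isolated vertices is in $\cP$, and every graph with at least $n/8$ vertices of degree $n-1$ is in $\cP$.
\end{lemma}

\begin{proof}
By duality it suffices to prove the first statement. Suppose it fails, and let $m\le7n/8$ be least such that an $m$-clique with $n-m$ isolated vertices is in $\cP$. In a minterm inside this clique, some clique vertex $v$ has degree at most $2C/m$. Take a maxterm $Z$ disjoint from the clique on the other $m-1$ vertices. Some vertex $w$ outside that clique has $Z$-degree at most $16C/n$. If $m-1\ge 2C/m+16C/n$, we can move $v$ to $w$ and permute the smaller clique so that the minterm avoids $Z$. Hence $m-1<2C/m+16C/n$, which forces $m\le n/8$.

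Fix a set $U$ of $\lfloor n/2\rfloor$ vertices. Let $G_j$ consist of all pairs inside $U$ which meet its first $j$ vertices. Let $j$ be least with $G_j\in\cP$, so $1\le j\le m$. In a minterm inside $G_j$, one of the first $j$ vertices has at most $C_1/j$ neighbours in the rest of $U$. By symmetry we may assume it is the $j$th, and we call it $v$. Let $I$ be $U$ without its first $j-1$ vertices, so $|I|\ge3n/8$. Take a maxterm $Z$ disjoint from $G_{j-1}$. Some $w\in I$ has $Z$-degree at most $6C/n$. If $|I|-1\ge C_1/j+6C/n$, then a suitable permutation of $I$ taking $v$ to $w$ makes the minterm avoid $Z$. So this inequality fails, and therefore $j\le4C_1/n$.

At least $n/2$ vertices have $Z$-degree at most $4C_0/n$, and $j(4C_0/n+1)\le n/50$. We can thus greedily choose $j$ of them which are independent in $Z$, and their closed $Z$-neighbourhoods cover at most $n/50$ vertices. Together with $|U|-j$ uncovered vertices they carry a copy of $G_j$ disjoint from $Z$, a contradiction.
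\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By duality we may assume that $C_1(\cP)\le kn$. Suppose that $R(\cP)<cn^2/k^3$, where $c$ is a sufficiently small absolute constant. A randomly relabelled minterm always meets a given maxterm, so $C_0C_1\ge\binom n2$ and $C(\cP)\ge n/2$. By \eqref{eq:CR} this gives $n\ge k^3/(72c)$, and Lemma \ref{lem:groger} applies.

Let $N=\lfloor n/2\rfloor$. Fix an independent set of $N$ vertices, the columns, and a clique on the other vertices. Take $N$ clique vertices as the rows. If a clique vertex is left over, join it to no column. The pairs between rows and columns now define a monotone property $\cQ$ of $N\times N$ matrices with
\begin{equation}\label{eq:Q}
C_1(\cQ)\le3kN,\qquad R(\cQ)\le9cN^2/k^3 .
\end{equation}
From now on $C=C(\cQ)$. Both $k^3/N$ and $k^3C/N^2$ are $O(c)$, and we use this freely.

By Lemma \ref{lem:groger}, a matrix with at least $N/3$ full rows is in $\cQ$, and a matrix with at least $N/3$ zero columns is not. In fact,
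\begin{equation}\label{eq:zero}
\text{every member of $\cQ$ has fewer than $2C/N$ zero columns.}
\end{equation}
To see this, let $D_z$ have $z$ zero columns and $N-z$ full columns, and let $z<N/3$ be largest with $D_z\in\cQ$. Corollary \ref{cor:move} for $D_{z+1}$ and $D_z$ gives $N<C/(z+1)+C/(N-z)$, whence $z<2C/N$.

\medskip
\noindent\textbf{Configurations.}
A \emph{cell of order} $\sigma\ge0$ is an all-ones submatrix with three classes of lines: its rows, its \emph{private} columns and its \emph{shared} columns. Their sizes are as follows.
\[\begin{array}{c|ccc}
\sigma&\text{rows}&\text{private}&\text{shared}\\ \hline
4s&s&s+1&s\\
4s+1&s+1&s+1&s\\
4s+2&s+1&s+1&s+1\\
4s+3&s+1&s+2&s
\end{array}\]
Lowering the order by one removes a row if $\sigma\equiv1$, turns a private column into a shared one if $\sigma\equiv3$, and removes a shared column if $\sigma\equiv0,2\pmod 4$.

Put $u=\lfloor N/8\rfloor$ and $\ell=3000k$. A \emph{configuration} with orders $\sigma_1,\dots,\sigma_T$ is an $N\times N$ matrix with the following pairwise disjoint sets of lines:
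\begin{itemize}
\item the lines of $T$ cells, of orders $\sigma_1,\dots,\sigma_T$;
\item $\ell(T+1)$ full columns;
\item two sets $A,A'$ of $u$ rows each, and a set $B$ of $2u$ columns.
\end{itemize}
All other lines are called \emph{spare}. Outside the cells and the full columns, the ones are exactly the entries of $A\times B$ and the entries of the rows of $A'$ in shared and spare columns. We require that the \emph{weight} $\sum_i(\sigma_i+\ell+1)$ be at most $N/10$. Consequently there are at least $N/2$ spare rows and at least $N/2$ spare columns.

Apply Theorem \ref{thm:split} to $\cQ$, with $15k$ in place of $k$, row classes of sizes $u,u,N-2u$ and column classes of sizes $2u,N-2u-\ell,\ell$. After filling the last $\ell$ columns we obtain a configuration in $\cQ$ with $T=0$. Among all configurations in $\cQ$, choose $G$ with $T$ as large as possible and, subject to this, with $\sum_i\sigma_i$ as small as possible.

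\begin{claim}
The weight of $G$ exceeds $N/20$.
\end{claim}

\begin{proof}
Suppose not, and let $s=\lceil N/200\rceil$. Consider the $2u\times2u$ submatrix whose rows are $A$ and $u$ spare rows, and whose columns are $B$. Outside this submatrix these rows agree with each other, and so do these columns. Fixing all other entries of $G$ therefore gives a monotone property of $2u\times2u$ matrices. It contains the matrix with $u$ full rows and no other ones. Since $2u\ge N/5$, Theorem \ref{thm:split} applies with $15k$ in place of $k$.

Use row classes of sizes $s,u,u-s$, the second being $A$, and column classes of sizes $2s+1$, $2u-2s-1-\ell$, $\ell$. In the resulting member of $\cQ$, fill the last $\ell$ of these columns. Also give $s$ columns of the first class ones in all rows of $A'$. This creates a new cell of order $4s$.

The set $B$ has lost $2s+1+\ell$ columns. We restore its size by turning spare columns into columns of $B$, one at a time. Each such step changes one column, of multiplicity at least $N/5$ both before and after the step. It does so in the rows of $A\cup A'$, which have multiplicity at least $u\ge10C/N$. By Corollary \ref{cor:move} we remain in $\cQ$. The result is a configuration with $T+1$ cells and weight at most $N/20+4s+\ell+1\le N/10$, contrary to the choice of $G$.
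\end{proof}

A cell of order $0$ is a zero column. By \eqref{eq:zero}, such cells contribute at most $2(\ell+1)C/N\le N/40$ to the weight. Let $J=\{i:\sigma_i\ge1\}$. As $\sigma_i+\ell+1\le(\ell+2)\sigma_i$ for $i\in J$, the claim yields
\begin{equation}\label{eq:sum}
\sum_{i\in J}\sigma_i\ge\frac{N}{40(\ell+2)}\ge\frac{N}{2\cdot10^5k}.
\end{equation}

\medskip
\noindent\textbf{Hiding one line of each cell.}
Lowering the order of any one cell takes $G$ out of $\cQ$. Turning a private column into a shared one only adds ones, so no $\sigma_i$ is congruent to $3$ modulo $4$. It follows from the table that, for $i\in J$, every nonempty class of the $i$th cell has at least $\sigma_i/5$ lines.

Fix a minterm $M\le G$, and let $e_i$ be its number of ones inside the $i$th cell. For $i\in J$, consider the class which loses a line when $\sigma_i$ is lowered. It contains a line $x_i$ on which $M$ has at most $5e_i/\sigma_i$ ones inside the cell. Let $H_i^0$ be the set of these entries.

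Obtain $G^0$ from $G$ by setting to zero, for every $i\in J$, all entries of $x_i$ inside the $i$th cell. Then $G^0$ is a configuration in which all the $x_i$ are spare. Adding all the sets $H_i^0$ to $G^0$ gives a matrix above $M$, hence in $\cQ$. Omitting any one $H_i^0$ gives a matrix below the configuration in which only $\sigma_i$ has been lowered, hence outside $\cQ$. In particular $e_i\ge1$.

Now permute, uniformly and independently, the spare rows of $G^0$, its spare columns, and each class of each of its cells. This leaves $G^0$ unchanged. Let $H_i$ be the image of $H_i^0$. If $x_i$ is a row, let $E_i$ consist of the entries in a spare row and a column of the $i$th cell of $G^0$. If $x_i$ is a column, let $E_i$ consist of the entries in a spare column and a row of that cell. The sets $E_i$ are disjoint, $H_i\subseteq E_i$, and condition (a) of Lemma \ref{lem:hide} holds with $x=G^0$.

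For (b), condition on the permutations of the other cells and on the images of all $x_j$ with $j\ne i$. The image of $x_i$ is still uniform among at least $N/2$ lines. Independently of it, the other line through each entry of $H_i^0$ is mapped uniformly to one of at least $\sigma_i/5$ lines. So (b) holds with
\[\rho_i=\frac{5e_i}{\sigma_i}\cdot\frac2N\cdot\frac5{\sigma_i}=\frac{50e_i}{N\sigma_i^2}.\]
Since $\sum_ie_i\le3kN$, Lemma \ref{lem:hide}, the Cauchy--Schwarz inequality and \eqref{eq:sum} give
\[R(\cQ)\ge\frac N{1800}\sum_{i\in J}\frac{\sigma_i^2}{e_i}\ge\frac{N}{1800}\cdot\frac{\left(\sum_{i\in J}\sigma_i\right)^2}{3kN}\ge\frac{N^2}{10^{15}k^3}.\]
For small $c$ this contradicts \eqref{eq:Q}. \qed

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

Let $\cQ$ satisfy the hypotheses of Theorem \ref{thm:split}, and set
\[t=1000k,\qquad h=6kt,\qquad\lambda=\left\lfloor\frac N{100h}\right\rfloor,\qquad\mu=\left\lfloor\frac N{20t}\right\rfloor .\]
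For small $\varepsilon$ we have $\lambda\mu=\Theta(N^2/k^3)$, so by \eqref{eq:CR} we may assume that
\begin{equation}\label{eq:lm}
2C\le\lambda\mu,\qquad\text{and hence}\qquad 200C/N\le\mu .
\end{equation}

We first translate the problem into one about set systems. All ground sets will have at most $4t$ points. Let $\cF$ be a family of at most $2h$ subsets of $V$. A \emph{model} of $\cF$ is an $N\times N$ matrix of the following form. Its columns are partitioned into classes $B_v$ ($v\in V$) and $B_*$, each of size at least $\mu$. Its rows are partitioned into classes $A_x$ ($x\in\cF$) and $A_0$, each of size at least $\lambda$. The rows of $A_0$ are zero, and the rows of $A_x$ have ones exactly on $B_*\cup\bigcup_{v\in x}B_v$.

Up to permutations, any two models of $\cF$ are joined by a sequence of models in which one line changes class at each step. By Corollary \ref{cor:move} and \eqref{eq:lm}, no step affects membership of $\cQ$. So either all models of $\cF$ are in $\cQ$ or none is. Call a family of any size \emph{good} if it has a subfamily with at most $h$ members whose models are in $\cQ$.

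\begin{lemma}\label{lem:few}
A family with at most $2h$ members is good if and only if its models are in $\cQ$.
\end{lemma}

\begin{proof}
A model of a family lies above a model of any subfamily, which proves one direction. For the other, take a model in $\cQ$ with at least $N/2$ zero rows and with all column classes of size at least $N/(5t)$. Replace nonzero rows by zero rows for as long as this keeps the matrix in $\cQ$, and let $M$ be a minterm below the final matrix. Replacing any further nonzero row gives a non-member. Lemma \ref{lem:exchange} therefore shows that $M$ has more than $N/(5t)-2C/N\ge N/(6t)$ ones in each remaining nonzero row. As $M$ has at most $kN$ ones, at most $h$ such rows remain. Restoring their classes gives a model in $\cQ$ of a subfamily with at most $h$ members.
\end{proof}

\begin{lemma}\label{lem:pull}
Let $\cF$ be a good family on $V$, let $\varphi:V'\to V$ be a map, and let $\cF'$ be a family on $V'$. If each set $\varphi^{-1}(x)$ with $x\in\cF$ is contained in a member of $\cF'$, then $\cF'$ is good.
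\end{lemma}

\begin{proof}
We may assume that $|\cF|\le h$. Take a model of $\cF$ with $|B_v|=\mu(|\varphi^{-1}(v)|+1)$, which exists because $8t\mu\le N/2$. From $B_v$ form a class of size $\mu$ for each point of $\varphi^{-1}(v)$, and put the other $\mu$ columns into $B_*$. By adding ones we reach a model of a subfamily of $\cF'$ with at most $h$ members.
\end{proof}

To \emph{split} a member $x$ of a family at distinct points $v_1,\dots,v_r\in x$ is to replace it by the sets $x\setminus\{v_1\},\dots,x\setminus\{v_r\}$. Let $S(r,b)$ be the statement that, on ground sets with at most $b$ points, splitting any member of a good family at any $r$ of its points gives a good family. We want this for $r=2$, and we start with a much larger $r$.

\begin{lemma}\label{lem:start}
$S(50k,4t)$ holds.
\end{lemma}

\begin{proof}
Let $r=50k$, let $\cF$ be good, and let $v_1,\dots,v_r$ be distinct points of $x\in\cF$. Pass to a good subfamily with at most $h$ members. If it omits $x$ we are done, so we may assume that $|\cF|\le h$. Take a model with $|A_x|=\lceil N/2\rceil$, $|A_0|\ge N/3$ and
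\[|B_{v_i}|=m:=\lfloor N/(2r)\rfloor\ge N/(3r)\qquad(1\le i\le r).\]
Fix all entries outside $A_x\times\bigcup_iB_{v_i}$. By Lemma \ref{lem:yao} we can thin this submatrix, staying in $\cQ$, so that it has at most $kN$ ones in total and at most $N/100$ in each row.

We assign its rows to the indices $1,\dots,r$ one at a time. The \emph{load} of $i$ is the number of ones in $B_{v_i}$ in the rows assigned to $i$ so far. A row with $w$ ones in the submatrix is assigned to an index $i$ of load at most $m/4$ such that at most $2w/r$ of these ones lie in $B_{v_i}$. Such an index exists. Indeed, at least $r/2$ indices meet the second condition, while the total load is at most $2kN/r$, so at most $24k<r/2$ indices fail the first. Every final load is at most $m/4+N/(50r)\le m/2$.

Thus $B_{v_i}$ has at least $m/2\ge\mu$ columns on which all rows assigned to $i$ vanish. Keep these as the class of $v_i$, and move the other columns to $B_*$. Put the rows assigned to $i$, together with $\lambda$ rows of $A_0$, into the class of $x\setminus\{v_i\}$. By adding ones we obtain a model of the split family. This family has at most $h+r\le2h$ members, so it is good by Lemma \ref{lem:few}.
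\end{proof}

Because good families have small good subfamilies, the statement $S$ improves itself.

\begin{lemma}\label{lem:boot}
Let $b\le3t$ and $2\le q\le t/2$. If $S(r,b+t)$ holds and $h(2r/t)^q<1$, then $S(q,b)$ holds.
\end{lemma}

\begin{proof}
Let $\cF$ be good on $V$ with $|V|\le b$, and let $v_1,\dots,v_q$ be distinct points of $x\in\cF$. Put $m=\lfloor t/q\rfloor$, so that $t/2\le qm\le t$. Form $V'$ by replacing each $v_i$ with a set $V_i$ of $m$ new points, and let $\varphi:V'\to V$ be the natural map. Let $\cG_j$ consist of the sets $\varphi^{-1}(y)$ for $y\in\cF\setminus\{x\}$ and of all sets
\[(x\setminus\{v_1,\dots,v_q\})\cup Y,\qquad Y\subseteq V_1\cup\dots\cup V_q,\quad|Y|=j .\]
By Lemma \ref{lem:pull}, $\cG_{qm}$ is good. If $\cG_j$ is good and $j\ge r$, split the displayed sets one after another, each at $r$ points of its $Y$. This gives a good subfamily of $\cG_{j-1}$. Hence $\cG_j$ is good for some $j\le r$. Take a good subfamily $\cG$ of it with at most $h$ members.

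Choose $u_i\in V_i$ uniformly and independently. By the inequality of arithmetic and geometric means, a given $Y$ of size $j$ contains all the $u_i$ with probability
\[\prod_{i=1}^q\frac{|Y\cap V_i|}m\le\left(\frac{r}{qm}\right)^q\le\left(\frac{2r}t\right)^q<\frac1h .\]
So we can choose the $u_i$ in such a way that each displayed set in $\cG$ misses one of them. Let $\psi:V\to V'$ send $v_i$ to $u_i$ and fix the other points. The preimage under $\psi$ of a member of $\cG$ is either a member of $\cF\setminus\{x\}$ or a subset of some $x\setminus\{v_i\}$. Lemma \ref{lem:pull} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $q=\lceil\log_2t\rceil$. We have $50k=t/20$, $h=0.006t^2$ and, as $t\ge1000$, also $q^3\le2t$. Therefore
\[h\,10^{-q}<1,\qquad h(2q/t)^3<1,\qquad h(6/t)^2<1 .\]
Starting from Lemma \ref{lem:start}, three applications of Lemma \ref{lem:boot} give $S(q,3t)$, then $S(3,2t)$, and then $S(2,t)$.

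By hypothesis, $\cQ$ contains a model of the family $\{\{1,2\}\}$ on the ground set $\{1,2\}$. Hence $\{\{1\},\{2\}\}$ is good, and all its models are in $\cQ$.

Consider a block matrix as in the theorem. Moving $\mu$ columns from its second column class to its third gives one of these models. We move the columns back one at a time. At each step the changed column has multiplicity at least $200k$ before the step and at least $N/200$ after it, and it changes only in the first row class. If some step left $\cQ$, then by Corollary \ref{cor:move} and \eqref{eq:lm} that row class would have size less than
\[\frac{200C}N+\frac{kN}{200k}\le\mu+\frac N{200}\le\frac N{100},\]
which is false. So the block matrix is in $\cQ$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:main} shows that along any sequence of counterexamples to the Yao--Karp conjecture, both $C_0/n$ and $C_1/n$ must tend to infinity. If $R(\cP)\le n^{2-\delta}$, then both certificate complexities are $\Omega(n^{1+\delta/3})$.

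Our proof needs all minterms to be sparse, since it takes minterms inside many different matrices. Having just one sparse minterm should not be expected to help much. Indeed, take the least number $j$ of dominating vertices which forces $\cP$, and fix $j-1$ of them. This gives a nontrivial monotone property on $n-j+1$ vertices which contains a star, and under the hypotheses of Lemma \ref{lem:groger} we have $j\le\lceil n/8\rceil$.

We have no reason to think that the exponent of $k$ in Theorem \ref{thm:main} is the best these methods can give. In Section \ref{sec:split} it arises because models have about $k^2$ row classes and $k$ column classes. A natural next target is the following.

\begin{ques}
Does every nontrivial monotone property $\cP$ of $n$-vertex graphs satisfy
\[R(\cP)\cdot\min\{C_0(\cP),C_1(\cP)\}=\Omega(n^3)\,?\]
\end{ques}

In view of \eqref{eq:CR}, a positive answer would contain both Theorem \ref{thm:main} and the $\Omega(n^{3/2})$ bound of Sun and Wang.

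\end{document}
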